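\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{sectsty}
\allsectionsfont{\sffamily\mdseries\upshape}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\title{Local Maxima of Quadratic Boolean Functions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why does a real quadratic function on $\{0,1\}^n$ have at most $\binom{n}{\lfloor n/2\rfloor}$ strict local maxima? This bound was conjectured by Holzman, and Spink proved it by decomposing the cube into edge-colored tournaments. We give a short direct induction, which counts the local maxima of several functions with the same quadratic part at once.
\end{abstract}

\section{Introduction}

Let $Q_n=\{0,1\}^n$. Since $x_i^2=x_i$ on $Q_n$, a real polynomial of degree at most $2$, or \textit{quadratic function}, can be written there as
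\[
\Theta(x)=\sum_{i<j}q_{ij}x_ix_j+\sum_i b_ix_i+c.
\]
We call the first sum the \textit{quadratic part} of $\Theta$. A point of $Q_n$ is a \textit{local maximum} if changing any one of its coordinates strictly decreases $\Theta$. We give a new proof of the following theorem of Spink \cite{spink}, which settled a conjecture of Holzman (see \cite{problems}).

\begin{theorem}\label{main}
Every quadratic function on $Q_n$ has at most $\binom{n}{\lfloor n/2\rfloor}$ local maxima.
\end{theorem}

For an integer $0\le t\le n$, the local maxima of $-(x_1+\dots+x_n-t)^2$ are the $\binom nt$ points with $t$ ones, so the bound is sharp. It has a geometric consequence, also from \cite{spink}.

\begin{corollary}\label{geometry}
In a parallelepiped in $\mathbb R^n$, degenerate or not, at most $\binom{n}{\lfloor n/2\rfloor}$ vertices have smaller Euclidean norm than each adjacent vertex.
\end{corollary}

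\begin{proof}
Write the vertices as $v_0+\sum x_iv_i$ with $x\in Q_n$, and take $\Theta=-\|v_0+\sum x_iv_i\|^2$.
\end{proof}

The only earlier proof of Theorem~\ref{main} that we know is Spink's. (Hastings \cite{hastings} later obtained the bound up to a polylogarithmic factor by a probabilistic argument.) Spink first reduces the problem to a generalization of Sperner's theorem, using a different origin of the cube for each variable. He then partitions the cube into ``quasichains''. These are edge-colored tournaments that stay acyclic when any set of color classes is reversed, and they must be carried through a further change of origin at each step of the construction.

We avoid both the reduction and the partition by proving a stronger statement. Let $N(n,k)$ be the sum of the $k$ largest of the numbers $\binom n0,\dots,\binom nn$, or of all of them if $k>n$.

\begin{theorem}\label{several}
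Let $\Theta_1,\dots,\Theta_k$ be quadratic functions on $Q_n$ with the same quadratic part. Then at most $N(n,k)$ points of $Q_n$ are a local maximum of at least one of them.
\end{theorem}

The functions need not be distinct. The example above, with the $k$ middle values of $t$, shows that this bound is also sharp.

The scheme of the induction is due to Kleitman \cite{kleitman} (see also \cite{book}), whose work inspired Spink's proof as well. In solving the Littlewood--Offord problem, Kleitman counts the signed sums of $n$ vectors that lie in $k$ small regions. He removes one vector, and splits the resulting $2k$ translated regions into groups of $k+1$ and $k-1$ by moving an extreme one. Our contribution is the observation that functions with a common quadratic part can play the role of the regions, the extreme one being the function with the least coefficient of $x_n$.

Section~\ref{proof} contains the whole proof and uses no outside result. The last two sections are not needed for it. They give short proofs of the other two theorems of \cite{spink}, on near equality and on set systems.

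\section{Proof}\label{proof}

Grouping sign vectors by their number of plus signs, we see that $N(n,k)$ counts the $\varepsilon\in\{-1,1\}^n$ with $\varepsilon_1+\dots+\varepsilon_n\in(-k,k]$. For $n,k\ge1$, this gives the standard identity
\begin{equation}\label{recurrence}
N(n,k)=N(n-1,k+1)+N(n-1,k-1).
\end{equation}
Indeed, according to the value of $\varepsilon_n$, the sum of the other signs must lie in $(-k-1,k-1]$ or in $(-k+1,k+1]$, and these intervals have union $(-k-1,k+1]$ and intersection $(-k+1,k-1]$.

\subsection{Deduction of Theorem \ref{main} from Theorem \ref{several}}

Take $k=1$, and note that $N(n,1)=\binom{n}{\lfloor n/2\rfloor}$. \qed

\subsection{Proof of Theorem \ref{several}}

We use induction on $n$, for all $k\ge 0$ at once. The cases $k=0$ and $n=0$ are trivial, since $Q_0$ is a single point and $N(0,k)=1$ for $k\ge1$. So let $n,k\ge1$, and number the functions so that $\Theta_1$ has the least coefficient of $x_n$. As the quadratic parts agree,
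\begin{equation}\label{gain}
\Theta_r(y,1)-\Theta_r(y,0)\ \ge\ \Theta_1(y,1)-\Theta_1(y,0)
\qquad\text{for all $r$ and all $y\in Q_{n-1}$.}
\end{equation}
Put
\begin{align*}
A_r&=\{y\in Q_{n-1}:(y,0)\text{ is a local maximum of }\Theta_r\},\\
B_r&=\{y\in Q_{n-1}:(y,1)\text{ is a local maximum of }\Theta_r\}.
\end{align*}
If $y\in B_1$, then the right side of \eqref{gain} is positive. Hence so is the left side, and $y$ lies in no $A_r$. The number of points to be counted is therefore
\[
|A_1\cup\dots\cup A_k|+|B_1\cup\dots\cup B_k|
\ \le\ |A_1\cup\dots\cup A_k\cup B_1|+|B_2\cup\dots\cup B_k|.
\]
The points of $A_r$ are local maxima of $\Theta_r(\cdot,0)$, and the points of $B_r$ are local maxima of $\Theta_r(\cdot,1)$. These $2k$ functions on $Q_{n-1}$ all have the quadratic part $\sum_{i<j<n}q_{ij}x_ix_j$. By induction, the two terms on the right are at most $N(n-1,k+1)$ and $N(n-1,k-1)$, and \eqref{recurrence} completes the proof. \qed

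\section{Analysis near equality}

Theorem~\ref{several} with $k=4$ gives Spink's stability result \cite[Theorem~4]{spink}. We follow his idea of splitting a three-dimensional cube into two sets of four points. Write $M_n=\binom{n}{\lfloor n/2\rfloor}$. To \textit{flip} the $i$th coordinate is to replace $x_i$ by $1-x_i$. In the quadratic part, this negates exactly the coefficients that involve the index $i$.

\begin{theorem}
Let $n\ge3$, and let $n'$ be whichever of $n$ and $n-1$ is odd. If a quadratic function $\Theta$ on $Q_n$ has more than $(1-1/n')M_n$ local maxima, then they form an antichain after some coordinates are flipped.
\end{theorem}

\begin{proof}
A small perturbation destroys no local maximum, so we may assume that no $q_{ij}$ is zero. Flip coordinates so that $q_{1j}<0$ for all $j>1$.

Suppose that every $q_{ij}$ is negative. Then the gain in $\Theta$ from raising the $i$th coordinate from $0$ to $1$ is a decreasing function of the other coordinates. If $x\ge y$ were local maxima with $x_i=1$ and $y_i=0$, this gain would be positive at $x$ and negative at $y$, which is impossible. So the local maxima form an antichain.

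Otherwise we may assume that $q_{23}>0$, and after flipping the first coordinate we have $q_{12},q_{13},q_{23}>0$. Let $C=\{000,100,010,001\}$. For each $y\in Q_{n-3}$, at most one $z\in C$ makes $(z,y)$ a local maximum. Indeed, $000$ is adjacent to the other three points, and if, say, $(100,y)$ and $(010,y)$ were both local maxima, then
\[
q_{12}=\Theta(110,y)+\Theta(000,y)-\Theta(100,y)-\Theta(010,y)<0.
\]
By Theorem~\ref{several} for the four functions $\Theta(z,\cdot)$ with $z\in C$, at most $N(n-3,4)$ local maxima lie in $C\times Q_{n-3}$. The same holds for $Q_3\setminus C$, since flipping the first three coordinates exchanges it with $C$ and preserves $q_{12},q_{13},q_{23}$. Repeated use of \eqref{recurrence} gives $M_n=N(n-3,4)+2M_{n-2}$, and comparing factorials gives $4M_{n-2}=(1+1/n')M_n$. So the number of local maxima is at most
\[
2N(n-3,4)=2M_n-4M_{n-2}=(1-1/n')M_n,
\]
contrary to assumption.
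\end{proof}

\section{The generalization of Sperner's theorem}

Our proof of Theorem~\ref{main} bypasses the following result \cite[Theorem~3]{spink}, but it too has a short proof. The construction below is essentially Spink's, with a lexicographic choice in place of the tournaments and their acyclicity condition. We write $[n]=\{1,\dots,n\}$, and $\Delta$ for symmetric difference.

\begin{theorem}
Let $S_1,\dots,S_n\subseteq[n]$, and let $\mathcal F$ be a family of subsets of $[n]$. Suppose that $A\Delta S_i\not\supseteq B\Delta S_i$ whenever $A,B\in\mathcal F$ and $i\in A\Delta B$. Then $|\mathcal F|\le\binom{n}{\lfloor n/2\rfloor}$.
\end{theorem}

\begin{proof}
Identify sets with points of $Q_n$. Let $s_{ij}=1$ if $S_i$ contains both or neither of $i,j$, and $s_{ij}=-1$ otherwise. In particular $s_{ii}=1$. For $0\le m\le n$, call $C\subseteq Q_m$ a \textit{block} if any two distinct $x,y\in C$ satisfy
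\begin{equation}\label{block}
s_{ij}(x_i-y_i)(x_j-y_j)\ge0\qquad\text{for all }j\le m,
\end{equation}
where $i$ is the first coordinate in which they differ. We show by downward induction on $m$ that, for each block $C\subseteq Q_m$, at most $N(n-m,|C|)$ members of $\mathcal F$ lie in $C\times Q_{n-m}$. The theorem is the case $C=Q_0$.

If $m=n$, then \eqref{block} says that $x$ and $y$ become comparable when the coordinates in $S_i$ are flipped. So $C$ contains at most one member of $\mathcal F$, and the claim holds. It is also trivial for empty $C$.

Otherwise, choose $z\in C$ to maximize $(s_{1,m+1}z_1,\dots,s_{m,m+1}z_m)$ in the lexicographic order. If $y\in C$ first differs from $z$ in coordinate $i$, then $s_{i,m+1}(z_i-y_i)>0$, so the pair $(z,1),(y,0)$ satisfies \eqref{block} in $Q_{m+1}$. The pair $(z,1),(z,0)$ does too, as do all pairs in $C\times\{0,1\}$ with equal last coordinates. Hence
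\[
(C\times\{0\})\cup\{(z,1)\}\qquad\text{and}\qquad(C\setminus\{z\})\times\{1\}
\]
are blocks. They partition $C\times\{0,1\}$ and have sizes $|C|+1$ and $|C|-1$, so the claim follows from the induction hypothesis and \eqref{recurrence}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{book}
M.~Aigner and G.~M.~Ziegler, \textit{Proofs from THE BOOK}, Springer, chapter ``On a lemma of Littlewood and Offord''.

\bibitem{hastings}
M.~B.~Hastings, Local maxima and improved exact algorithm for MAX-2-SAT, arXiv:1610.07100 (2016).

\bibitem{kleitman}
D.~J.~Kleitman, On a lemma of Littlewood and Offord on the distributions of linear combinations of vectors, \textit{Advances in Mathematics} \textbf{5} (1970), 155--157.

\bibitem{problems}
R.~O'Donnell, Open problems in analysis of Boolean functions, arXiv:1204.6447 (2012).

\bibitem{spink}
H.~Spink, Local maxima of quadratic Boolean functions, arXiv:1310.1570 (2013).

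\end{thebibliography}

\end{document}
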